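\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\begin{document}

\title{Isometric immersions of $H^n$ into $E^{2n}$ and orthogonal nets in $n+1$ variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the theory of Cartan and Moore, local isometric immersions of hyperbolic space $H^n$ into $E^{2n-1}$ correspond to orthogonal coordinates in $H^n$ whose Lam\'e coefficients satisfy
$$h_1^2+\dots+h_n^2=1.$$
We solve the corresponding problem in $E^{2n}$, where the normal bundle need not be flat, for real analytic immersions whose normal curvature has rank at least four. Apart from compositions, they correspond to orthogonal coordinates in hyperbolic or anti-de Sitter space of dimension $n+1$ such that
$$h_0^2+h_1^2+\dots+h_n^2=1\pm u^2,$$
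where $u$ is the linear function vanishing on $H^n$. The equations are in involution, their general solution depends on $n(n+1)$ functions of one variable, and they have a Lax pair and B\"acklund transformations.

For analytic immersions of the whole of $H^n$, $n\ge4$, we show that the rank condition holds on an open dense set unless the normal bundle is flat. Thus all immersions of the kind sought in Gromov's conjecture on $H^n\subset E^{2n}$, $n\ge 4$, are governed by integrable systems.
\end{abstract}

\section{Submanifolds of constant curvature. Rank of the normal curvature}

We study isometric immersions
$$f:M^n\to E^{2n}$$
of a manifold whose metric $g=\la\ ,\ \ra$ has constant curvature $-1$. All objects are real analytic unless stated otherwise. Let $\alpha$ be the second fundamental form. Adding a parallel unit vector $\xi$ to the normal bundle, we obtain a Euclidean bundle $W$ of rank $n+1$. Put
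$$B(X,Y)=\alpha(X,Y)+\la X,Y\ra\,\xi,\qquad \la A_NX,Y\ra=\la B(X,Y),N\ra ,$$
so that $A_\xi$ is the identity. The equations of Gauss, Codazzi and Ricci become
\begin{gather}
\la B(X,Y),B(Z,T)\ra\ \text{ is symmetric in } X,Y,Z,T,\label{G}\\
(\nabla_XB)(Y,Z)\ \text{ is symmetric in } X,Y,Z,\label{C}\\
\la R^W(X,Y)N,N'\ra=\la [A_N,A_{N'}]X,Y\ra.\label{R}
\end{gather}
Conversely, data $(W,\nabla,\xi,B)$ with these properties determine a local immersion up to a motion.

Let $D\subset T_xM$ be the sum of the images of all commutators $[A_N,A_{N'}]$. We call $r=\dim D$ the \emph{rank of the normal curvature}. The normal bundle is flat if and only if $r\equiv0$. The value $r=1$ does not occur.

Cartan \cite{Cartan} proved that $2n-1$ is the least dimension of a Euclidean space containing a piece of $H^n$, that the normal bundle is then flat, and that these immersions depend on $n(n-1)$ functions of one variable. Their description by orthogonal coordinates is given in \cite{Moore}, and their B\"acklund transformations in \cite{TT}. In higher codimension the theory has been extended to immersions with flat normal bundle \cite{FP} and to those with first normal spaces of dimension $n-1$ \cite{DOV2}. As far as we know, no description has been available for $E^{2n}$ with $r\neq0$. There are $n(n+1)/2$ equations for $2n$ unknowns, so the problem is overdetermined precisely for $n\ge4$.

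This dimension is of particular interest because Gromov \cite{Gromov} conjectured that $H^n$ has a proper analytic isometric embedding into $E^{2n}$. Guimar\~aes \cite{Gui} has recently proved this for $n=2$ and has constructed $C^\infty$ isometric immersions $H^n\to E^{2n}$ for all $n$. The latter are assembled from surfaces in $E^4$ rotated in $n-2$ further planes, and have $r\le2$.

In sect.~5 we classify the immersions with $r\ge4$. In sect.~6 we show that an analytic immersion of the whole of $H^n$ has $r\equiv0$ or, generically, $r=n$. We do not classify local immersions with $r=2,3$, and we do not decide Gromov's conjecture itself.

\section{Solutions of the Gauss equations}

From now on the indices $a,b,c$ run from $0$ to $n$, and all sums are written explicitly. The following statement is essentially known in the theory of moment matrices \cite{Blek}. We include a proof, which uses regular elements \cite{Moore2} and commuting extensions \cite{DST}. For Cartan's case $\dim W\le n$ we refer to \cite{Cartan}, \cite{Morvan}.

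\begin{theorem}\label{alg}
At every point there are an orthonormal basis $N_a$ of $W$ and covectors $\omega_a$ such that
\begin{equation}\label{squares}
B=\sum_a\omega_a^2\,N_a .
\end{equation}
\end{theorem}

\centerline{Proof:}

Choose $X$ so that $B(X,\cdot)$ has maximal rank. If $B(X,Z)=0$, then by maximality every $B(Y,Z)$ lies in the image of $B(X,\cdot)$. By (\ref{G}) it is also orthogonal to this image. Hence $B(\cdot,Z)=0$, and $Z=0$. We may therefore identify the tangent space with a hyperplane $V\subset W$ by $Z\mapsto B(X,Z)$. In this proof $V$ carries the scalar product of $W$. Let $\nu$ be its unit normal, and write
$$B(Y,Z)=C_YZ+b(Y,Z)\,\nu .$$
Take an orthonormal basis of $V$, with coordinates $y_i$, in which $b=\sum b_iy_i^2$. By (\ref{G}) the components $C_{ijk}$ are symmetric, and
\begin{equation}\label{comm}
[C_i,C_j]=b_ib_j(E_{ji}-E_{ij}),
\end{equation}
where $E_{ij}$ are the matrix units. If at most one $b_i$ is nonzero, then $\pm b$ is a square and the $C_i$ commute. Diagonalizing them in $C_YZ=C_YC_ZX$ and adjusting the signs of the basis vectors gives (\ref{squares}).

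Suppose that at least two $b_i$ are nonzero. Introduce the linear forms
$$T_{ij}=\sum_lT_{ij}^l\,y_l=(b_j-b_i)\sum_l C_{ijl}\,y_l .$$
The Jacobi identity applied to (\ref{comm}) gives, for distinct $i,j,k$,
\begin{equation}\label{jac}
b_ky_kT_{ij}+b_iy_iT_{jk}+b_jy_jT_{ki}=0 .
\end{equation}
It follows that $T_{ij}$ involves only $y_i$ and $y_j$. Indeed, if $b_k\ne0$ for some $k\ne i,j$, put $y_i=y_j=0$ in (\ref{jac}). Otherwise $b_ib_j\neq0$, and the coefficient of $y_j^2$ gives $C_{ijk}=0$ for all $k\ne i,j$. The coefficient of $y_iy_k$ in (\ref{jac}) gives $b_kT_{ij}^i=b_iT_{kj}^k$. Thus there is a covector $\lambda$ with
$$T_{ij}=\lambda_ib_jy_j-\lambda_jb_iy_i .$$
Together with (\ref{comm}), this says that the symmetric operators
$$\hat C_Y=\begin{pmatrix}C_Y&b(Y,\cdot)\\ b(Y,\cdot)^t&\lambda(Y)\end{pmatrix}$$
on $W=V\oplus\mathbb R\nu$ commute. Since $B(Y,Z)=\hat C_Y\hat C_ZX$, their common eigenvectors, with suitable signs, satisfy (\ref{squares}). $\Box$

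\medskip

Put $s_a=\la\xi,N_a\ra$, so that
\begin{equation}\label{metric}
g=\sum_as_a\omega_a^2 .
\end{equation}
As $g$ is positive definite, at most one $s_a$ is nonpositive, and the $\omega_a$ span the cotangent space. Up to a factor they satisfy a single relation
$$\sum_ac_a\omega_a=0 .$$
Call the index $a$ \emph{active} if $c_a\ne0$, and let $k$ be the number of active indices. If $k\le2$, then $B$ and $g$ are diagonal in a common basis, so $r=0$.

Let $k\ge3$. Then the $\omega_a$ are pairwise independent. By a \emph{principal direction} we mean a common eigenline of all the $A_N$. If $e$ spans one, then $B(e,\cdot)$ has rank one. So $\omega_a(e)\ne0$ for just one index $a$, which must be inactive. Conversely, if $a$ is inactive, the other covectors have a common null vector $e$. By (\ref{metric}) it is parallel to the vector $\omega_a^\sharp$ dual to $\omega_a$, and so it is principal. Thus there are $n+1-k$ principal directions. They are orthogonal to each other and to $D$. For active $a$ the vector $\omega_a^\sharp$ is not principal, so $\la\omega_a^\sharp,\omega_b^\sharp\ra\ne0$ for some $b\ne a$, and $\omega_a^\sharp$ lies in the image of $[A_{N_a},A_{N_b}]$. Therefore $D$ is spanned by the active $\omega_a^\sharp$, and
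\begin{equation}\label{rk}
r=k-1 .
\end{equation}

{\bf Remark 1}. Suppose that a set of covectors satisfies a single linear relation. A combination of the squares of $m$ of them, with nonzero coefficients, has rank $m$ if these $m$ are independent, and rank at least $m-2$ otherwise.

\section{Orthogonal nets in $n+1$ variables. Involutivity}

Fix $\ep=\pm1$ and put $\ep_0=\ep$, $\ep_1=\dots=\ep_n=1$. By a \emph{net} we mean a metric of constant curvature $-1$,
$$\hat g=\sum_a\ep_ah_a^2\,dx_a^2,\qquad h_a\neq0,$$
together with a function $u$ such that
\begin{equation}\label{net}
{\rm Hess}\,u=u\,\hat g,\qquad \hat g(du,du)=\ep+u^2,\qquad \sum_ah_a^2=1+\ep u^2 .
\end{equation}
Locally $\hat g$ is the metric of a quadric $\la p,p\ra=-1$: hyperbolic space for $\ep=1$, anti-de Sitter space for $\ep=-1$. The first two conditions say that $u=\la p,{\bf n}\ra$ for a constant vector with $\la{\bf n},{\bf n}\ra=\ep$. Only the third one restricts the coordinates.

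Set $w_a=\partial_au/h_a$, $\beta_{ab}=\partial_ah_b/h_a$ for $a\ne b$, $\beta_{aa}=0$, and
$$\varphi_{ab}=\beta_{ab}\,dx_b-\ep_a\ep_b\beta_{ba}\,dx_a,\qquad
\psi_{ab}=\beta_{ba}\,dx_b-\beta_{ab}\,dx_a .$$
The frame $e_a=h_a^{-1}\partial_a$ satisfies $\nabla e_a=\sum_b\varphi_{ab}e_b$. Conditions (\ref{net}) and the derivative of the last of them read
\begin{equation}\label{one}
\begin{gathered}
du=\sum_ah_aw_a\,dx_a,\\
dw_a=\sum_b\varphi_{ab}w_b+\ep_auh_a\,dx_a,\qquad
dh_a=\sum_b\psi_{ab}h_b+\ep uw_a\,dx_a,
\end{gathered}
\end{equation}
\begin{equation}\label{quad}
\sum_a\ep_aw_a^2-u^2=\ep,\qquad \sum_ah_a^2-\ep u^2=1 .
\end{equation}
The left-hand sides of (\ref{quad}) are first integrals of (\ref{one}). Consider also the equations
\begin{equation}\label{two}
\begin{aligned}
\Phi_{ab}&:=d\varphi_{ab}-\sum_c\varphi_{ac}\wedge\varphi_{cb}-\ep_ah_ah_b\,dx_a\wedge dx_b=0,\\
\Psi_{ab}&:=d\psi_{ab}-\sum_c\psi_{ac}\wedge\psi_{cb}-\ep w_aw_b\,dx_a\wedge dx_b=0 .
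\end{aligned}
\end{equation}
We regard (\ref{one}), (\ref{two}) as an exterior system in the space of the variables $x_a,\beta_{ab},u,h_a,w_a$.

If $dv_a\equiv\sum_b\psi_{ab}v_b$ and $dz_a\equiv\sum_b\varphi_{ab}z_b$ modulo $dx_a$, then the form of $\varphi$ and $\psi$ gives
\begin{equation}\label{ids}
\begin{gathered}
d\Big(\sum_av_az_a\,dx_a\Big)=0,\\
d(\ep_av_a\,dx_a)=\sum_b\varphi_{ab}\wedge\ep_bv_b\,dx_b,\qquad
d(z_a\,dx_a)=\sum_b\psi_{ab}\wedge z_b\,dx_b .
\end{gathered}
\end{equation}
Taking $v=h$, $z=w$, we find that exterior differentiation of (\ref{one}) yields only
\begin{equation}\label{cons}
\sum_b\Phi_{ab}w_b=0,\qquad\sum_b\Psi_{ab}h_b=0,
\end{equation}
and that $d\Phi=\varphi\wedge\Phi-\Phi\wedge\varphi$ and $d\Psi=\psi\wedge\Psi-\Psi\wedge\psi$ modulo (\ref{one}). So the system is closed.

For $a<b$, expansion of (\ref{two}) gives
\begin{equation}\label{pi}
\Phi_{ab}=\pi_{ab}\wedge dx_b-\ep_a\ep_b\,\pi_{ba}\wedge dx_a,\qquad
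\Psi_{ab}=\pi_{ba}\wedge dx_b-\pi_{ab}\wedge dx_a,
\end{equation}
where
\begin{align*}
\pi_{ab}&=d\beta_{ab}-\sum_c\beta_{ac}\beta_{cb}\,dx_c+\ep_a\Big(\sum_c\ep_c\beta_{ca}\beta_{cb}-h_ah_b\Big)dx_a,\\
\pi_{ba}&=d\beta_{ba}-\sum_c\beta_{bc}\beta_{ca}\,dx_c+\Big(\sum_c\beta_{ac}\beta_{bc}-\ep w_aw_b\Big)dx_a .
\end{align*}
The equations $\Phi=0$ say that $\hat g$ has curvature $-1$. They contain the Darboux equations
\begin{equation}\label{darboux}
\partial_c\beta_{ab}=\beta_{ac}\beta_{cb}\qquad(a,b,c\ \text{distinct}).
\end{equation}
These make $\Psi_{ab}$ a multiple of $dx_a\wedge dx_b$, and then (\ref{cons}) implies $\Psi=0$. Thus nets are exactly the solutions of (\ref{one})--(\ref{two}) with independent variables $x_0,\dots,x_n$ and $h_a\ne0$.

Call a vector $X$ \emph{noncharacteristic} if the numbers $t_a=dx_a(X)$ satisfy $t_a^2\ne\ep_a\ep_bt_b^2$ for all $a\ne b$.

\begin{theorem}\label{ck}
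A germ of integral manifold of (\ref{one}), (\ref{two}) with a noncharacteristic tangent vector lies in a unique germ of $(n+1)$-dimensional integral manifold, on which the $x_a$ are coordinates. In particular, nets depend on $n(n+1)$ functions of one variable, namely the values of the $\beta_{ab}$ on a noncharacteristic line.
\end{theorem}

\centerline{Proof:}

Let $X$ be a noncharacteristic vector satisfying (\ref{one}). By (\ref{pi}) its polar equations can be solved for all $\pi_{ab},\pi_{ba}$. So its polar space $\mathcal H$ has dimension $n+1$, and the $dx_a$ are independent on it. For any constants $p_{ab},q_{ab}$, equations (\ref{one}) and
$$\pi_{ab}=p_{ab}\,dx_a+q_{ab}\,dx_b,\qquad \pi_{ba}=-q_{ab}\,dx_a-\ep_a\ep_bp_{ab}\,dx_b\qquad(a<b)$$
define an integral element of dimension $n+1$. As $X$ is noncharacteristic, one of these contains $X$ and hence equals $\mathcal H$. So every integral element containing $X$ lies in $\mathcal H$ and has $\mathcal H$ as its polar space. The same holds for nearby vectors, so every integral flag starting with $X$ is regular. The Cartan--K\"ahler theorem \cite[ch.~III]{EDS} gives the first assertion.

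An integral curve over a noncharacteristic line is obtained by choosing the $\beta_{ab}$ arbitrarily and solving (\ref{one}) as ordinary differential equations, with initial values satisfying (\ref{quad}) and $h_a\ne0$. This gives the second assertion. $\Box$

\section{Immersions associated with a net}

For a net, the hypersurface $M=\{u=0\}$ is totally geodesic, Riemannian and of curvature $-1$. Its normal is ${\bf n}=\sum\ep_aw_ae_a$. Let $W$ be the trivial Euclidean bundle over $M$ with orthonormal basis $N_a$, and put
\begin{equation}\label{data}
\nabla N_a=\sum_b\psi_{ab}N_b,\qquad \xi=\sum_ah_aN_a,\qquad B=\sum_a\ep_ah_a\,dx_a^2\,N_a .
\end{equation}

\begin{theorem}\label{constr}
Formulae (\ref{data}) define a local isometric immersion of $M$ into $E^{2n}$. At a point where exactly $k\ge3$ of the $w_a$ are nonzero, $r=k-1$.
\end{theorem}

\centerline{Proof:}

Since $u=0$ on $M$, the section $\xi$ is parallel and of unit length by (\ref{one}), (\ref{quad}). Clearly $\la B,\xi\ra=g$ and (\ref{G}) holds. Let $e_a^T=e_a-\ep w_a{\bf n}$ be the tangential part of $e_a$. Then $A_{N_a}X=dx_a(X)\,e_a^T$. The form $\sum dx_a\,e_a\otimes N_a$ is covariantly closed, because
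$$\varphi_{ba}\wedge dx_b+\psi_{ab}\wedge dx_a=0 .$$
As $M$ is totally geodesic, the tangential part of this form is closed as well, which is (\ref{C}). Finally, $\la e_a^T,e_b^T\ra=-\ep w_aw_b$ for $a\ne b$, so that
\begin{equation}\label{ricci}
\la[A_{N_a},A_{N_b}]X,Y\ra=\ep w_aw_b\,(dx_a\wedge dx_b)(X,Y),
\end{equation}
and (\ref{R}) is the restriction of $\Psi=0$ to $M$. The relation between the $dx_a$ on $M$ is $\sum h_aw_a\,dx_a=0$, so the last claim follows from (\ref{rk}). $\Box$

\section{Classification of immersions of rank at least four}

There is one obvious way to obtain immersions into $E^{2n}$. Take one of Cartan's immersions into $E^{2n-1}$ and follow it by an isometric immersion of a domain of $E^{2n-1}$ into $E^{2n}$. We call the result a \emph{composition}.

\begin{theorem}\label{main}
Let $f:M^n\to E^{2n}$ have $r\ge4$. Near every point of an open dense subset of $M$, the immersion $f$ is either a composition or the immersion associated with a net.
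\end{theorem}

\centerline{Proof:}

By (\ref{rk}) at least five indices are active at each point. On the hyperplane $\ker\omega_b$ the covectors $\omega_a$, $a\ne b$, satisfy a single relation, which has at least four nonzero coefficients.

\medskip
{\it 1. The decomposition (\ref{squares}) is analytic.}
By Remark 1, the vectors $\pm N_a$ are the only unit vectors $N$ for which $A_N$ has rank one. So the decomposition is unique up to order and the signs of the $\omega_a$. By compactness it can locally be chosen continuously. Moreover, the map $(\omega_a,N_a)\mapsto B$ is an immersion. Indeed, a variation with $\dot N_a=\sum_b\tau_{ab}N_b$, $\tau$ skew, and $\dot B=0$ satisfies
$$2\omega_b\dot\omega_b+\sum_a\tau_{ab}\omega_a^2=0 .$$
Restriction to $\ker\omega_b$ gives $\tau_{ab}=0$ by Remark 1, and then $\dot\omega_b=0$. Hence $\omega_a$ and $N_a$ are analytic.

\medskip
{\it 2. The Codazzi equations.}
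Write $\nabla N_a=\sum_b\eta_{ab}N_b$. The $N_b$-component of $\nabla B$ is the symmetric tensor
$$K_b(X,Y,Z)=(\nabla_X\omega_b)(Y)\,\omega_b(Z)+\omega_b(Y)\,(\nabla_X\omega_b)(Z)+\sum_a\eta_{ab}(X)\,\omega_a(Y)\,\omega_a(Z).$$
On $\ker\omega_b$ its symmetry means that $\sum_a(\eta_{ab}\wedge\omega_a)\otimes\omega_a=0$. So on this hyperplane $\eta_{ab}\wedge\omega_a=c_a\Theta$ for a single 2-form $\Theta$. Being divisible by three independent covectors, $\Theta$ vanishes. Thus $\eta_{ab}$ is a combination of $\omega_a$ and $\omega_b$, and by skew-symmetry
$$\eta_{ab}=\gamma_{ab}\omega_a-\gamma_{ba}\omega_b,\qquad\gamma_{aa}=0 .$$
Put $G_b=\nabla\omega_b+\sum_a\gamma_{ba}\,\omega_a\otimes\omega_a$, the first argument being the direction of differentiation. The tensor $G_b(X,Y)\omega_b(Z)+G_b(X,Z)\omega_b(Y)$ differs from $K_b$ by a symmetric tensor. It is therefore symmetric, and it vanishes for $Y,Z\in\ker\omega_b$. As a cubic polynomial it equals $6\rho_b\omega_b^2$ for some 1-form $\rho_b$. Solving for $G_b$, we get
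\begin{gather}
\nabla\omega_b=\rho_b\otimes\omega_b+2\,\omega_b\otimes\rho_b-\sum_a\gamma_{ba}\,\omega_a\otimes\omega_a,\qquad d\omega_b=\omega_b\wedge\rho_b,\label{nabla}\\
K_b=6\rho_b\omega_b^2+\sum_a\gamma_{ab}\omega_a^3-3\,\omega_b\sum_a\gamma_{ba}\omega_a^2 .\nonumber
\end{gather}

{\it 3. The section $\xi$ is parallel.}
This gives $\sum s_bK_b=\nabla g=0$, that is, $\sum_a\chi_a\omega_a^2=0$ with
$$\chi_a=6s_a\rho_a+\Big(\sum_bs_b\gamma_{ab}\Big)\omega_a-3\sum_bs_b\gamma_{ba}\omega_b .$$
We claim that all $\chi_a$ vanish. After renumbering and rescaling, we may assume at a given point that $\omega_i=y_i$ for $i\ge1$ and $\omega_0=y_1+\dots+y_r$. Then $\chi_0\omega_0^2$ contains no monomial $y_iy_jy_l$ with distinct indices. For $\chi_0=\sum\chi^iy_i$ this means that $\chi^l=0$ for $l>r$, and that $\chi^i+\chi^j+\chi^l=0$ for all distinct $i,j,l\le r$. Since $r\ge4$, we obtain $\chi_0=0$. Now $\sum_{i\ge1}\chi_iy_i^2=0$ gives $\chi_i=0$, as claimed.

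On the other hand,
\begin{equation}\label{ds}
ds_a=\la\xi,\nabla N_a\ra=\Big(\sum_bs_b\gamma_{ab}\Big)\omega_a-\sum_bs_b\gamma_{ba}\omega_b .
\end{equation}
Comparison with $\chi_a=0$ yields
\begin{equation}\label{key}
ds_a+2s_a\rho_a\equiv0\pmod{\omega_a}.
\end{equation}
Near each point of an open dense set, either one of the $s_a$ vanishes identically or none of them vanishes.

\medskip
{\it 4. The case $s_0\equiv0$.}
Here $\omega_1,\dots,\omega_n$ are independent and $s_1,\dots,s_n$ are positive. Equations (\ref{ds}) and $\chi_0=0$ give $\sum s_b\gamma_{b0}\omega_b=0$. Hence $\gamma_{b0}=0$, and $\nabla N_0$ is a multiple of $\omega_0$.

The vector $N_0$ is normal to $f$ in $E^{2n}$, and its shape operator is $\omega_0\otimes\omega_0^\sharp$. So, as a map into $E^{2n}$, it has rank one: $N_0=N(t)$, where $dt$ is proportional to $\omega_0$ and $N'$ has a nonzero tangential part. The function $\sigma=\la f,N\ra$ satisfies $d\sigma=\la f,N'\ra\,dt$. Thus $\sigma=\sigma(t)$, and
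$$\la f,N\ra=\sigma,\qquad\la f,N'\ra=\sigma',\qquad(\sigma''-\la f,N''\ra)\,dt=\la df,N'\ra\ne0 .$$
This means that $f(M)$ lies in the regular part of the envelope of the hyperplanes $\la y,N(t)\ra=\sigma(t)$. The envelope has a Gauss map of rank one and is therefore flat. So $f$ is a composition.

\medskip
{\it 5. The case where all $s_a\ne0$.}
Write $s_a=\ep_ah_a$ with $h_a>0$, numbering the indices so that only $\ep=\ep_0$ can be negative. By (\ref{nabla}) and (\ref{key}) the forms $h_a^{-1/2}\omega_a$ are closed. We denote them by $dx_a$. After $N_a$ is replaced by $\ep_aN_a$, the connection, $\xi$ and $B$ take the form (\ref{data}) with
$$\beta_{ab}=-\ep_a\ep_b\sqrt{h_a}\,\gamma_{ab}.$$
Put $\theta_a=h_a\,dx_a$, so that $g=\sum\ep_a\theta_a^2$. Let $\hat T$ be the trivial bundle with a basis $e_a$ such that $\la e_a,e_b\ra=\ep_a\delta_{ab}$. The map $X\mapsto\sum\theta_a(X)e_a$ embeds $TM$ isometrically in $\hat T$. Let ${\bf n}$ be a normal to $TM$ with $\la{\bf n},{\bf n}\ra=\ep$, and put $w_a=\la e_a,{\bf n}\ra$. Then $\sum w_a\theta_a=0$, so $w_a\neq0$ exactly for the active indices. Extend the Levi-Civita connection to $\hat T$ by declaring ${\bf n}$ parallel, and write
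$$\nabla e_b=\sum_a(\varphi_{ba}+\Delta_{ba})e_a,\qquad \ep_a\Delta_{ba}=-\ep_b\Delta_{ab} .$$

We show that $\Delta=0$. If $dx_b(X)=0$, then (\ref{nabla}) and (\ref{key}) give, for any tangent vector $Y$,
$$\la\nabla_Xe_b,Y\ra=\ep_b(\nabla_X\theta_b)(Y)=\sum_a\beta_{ba}\,dx_a(X)\,\ep_a\theta_a(Y)=\Big\la\sum_a\varphi_{ba}(X)e_a,Y\Big\ra .$$
So $\sum_a\Delta_{ba}(X)e_a$ is a multiple of ${\bf n}$. In other words, there are 1-forms $\mu_b$ with
$$\Delta_{ba}\equiv\ep_aw_a\mu_b\pmod{dx_b}.$$
If $b$ is active, then $\Delta_{bb}=0$ gives $\mu_b\equiv0$ modulo $dx_b$. If $b$ is inactive and $a$ is active, then $\Delta_{ba}=\pm\Delta_{ab}$ is accordingly a multiple of $dx_a$, so $\mu_b$ is a combination of $dx_a$ and $dx_b$. Using two active indices, we again get $\mu_b\equiv0$ modulo $dx_b$. Thus $\Delta_{ba}$ is a multiple of both $dx_b$ and $dx_a$, and it vanishes.

Now put $u=0$. Equations (\ref{one}), (\ref{quad}) hold on $M$: they say that ${\bf n}$ is normal to $TM$ and that ${\bf n}$ and $\xi$ are parallel and normalized. The equation $\Phi=0$ holds on $M$ because the curvature of $\hat T$ is $R(X,Y)e=\la X,e\ra Y-\la Y,e\ra X$. The equation $\Psi=0$ holds on $M$ by (\ref{R}) and (\ref{ricci}). So $M$ is an $n$-dimensional integral manifold of the system of sect.~3. It has noncharacteristic tangent vectors, since the $dx_a$ are pairwise independent. By Theorem~\ref{ck} it extends to a net, in which it is the hypersurface $u=0$. The immersion associated with this net has the same data (\ref{data}) as $f$. $\Box$

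\medskip

{\bf Remark 2}. The proof recovers the net from the immersion, up to permutations and shifts of the $x_a$ and changes of signs. Hence the $n(n+1)$ functions of Theorem~\ref{ck} are essential parameters of the immersion.

{\bf Remark 3}. For a $C^\infty$ immersion with $r\ge4$ the proof goes through up to the appeal to Theorem~\ref{ck}. In particular, the $n+1$ functions $x_a$ of step 5 still exist on $M^n$, and (\ref{one})--(\ref{two}) hold on $M^n$.

\section{Immersions of the whole hyperbolic space}

\begin{theorem}\label{global}
For an analytic isometric immersion $H^n\to E^{2n}$, either the normal bundle is flat or $r=n$ on an open dense set. Consequently, if $n\ge4$ and the normal bundle is not flat, then near a generic point the immersion is a composition or is associated with a net.
\end{theorem}

\centerline{Proof:}

The rank takes its maximal value $r$ on an open dense set $U$. Suppose that $2\le r<n$. By sect.~2 there are exactly $m=n-r$ principal directions at each point of $U$.

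\medskip
{\it 1. The principal directions extend to $H^n$.}
Let $e$ be a unit principal vector at any point. Write $B(e,e)=N/h$ with $|N|=1$, $h>0$. Then $h=\la\xi,N\ra\le1$. By (\ref{G}), $N$ is orthogonal to $B(X,Y)$ whenever $X\perp e$. So $A_N$ has rank one, and $e$ belongs to a simple eigenvalue of it.

It follows that the principal directions at a point are mutually orthogonal. Each of them extends to a local analytic field of eigenvectors, and every principal direction at a nearby point belongs to one of these fields. By analyticity, such a field is principal either everywhere or on a nowhere dense set. Exactly $m$ of them are of the first kind. Since $H^n$ is simply connected, we obtain global orthonormal principal fields $e_1,\dots,e_m$, with
$$B(e_j,e_j)=N_j/h_j,\qquad 0<h_j\le1 .$$
We keep the notation $D$ for their orthogonal complement. Below $X,Y$ are sections of $D$. The identities are derived on $U$ and hold everywhere by continuity.

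\medskip
{\it 2. The leaves of $D$.}
Let $S_jX$ be the $D$-component of $\nabla_Xe_j$. Then
$$(\nabla_XB)(Y,e_j)=\la S_jX,Y\ra N_j/h_j-B(S_jX,Y).$$
By (\ref{C}), $B(S_jX,Y)$ is symmetric, so each active $\omega_a$ is an eigencovector of $S_j$. These are $r+1$ covectors in general position on $D$. Hence $S_j$ is a scalar $\kappa_j$. So $D$ is integrable with umbilical leaves, and
\begin{equation}\label{umb}
(\nabla_{e_j}B)(X,Y)=\kappa_j\big(\la X,Y\ra N_j/h_j-B(X,Y)\big).
\end{equation}
Let $i\ne j$ and $Z\perp e_i,e_j$. The $N_i$- and $N_j$-components of $(\nabla_ZB)(e_i,e_j)=(\nabla_{e_i}B)(Z,e_j)$ give
\begin{equation}\label{off}
\la\nabla_Ze_i,e_j\ra=0,\qquad\la\nabla_{e_i}e_j,Z\ra=0 .
\end{equation}
For $Z\perp e_j$, the $N_j$-component of $(\nabla_ZB)(e_j,e_j)=(\nabla_{e_j}B)(Z,e_j)$ gives
\begin{equation}\label{diag}
\la\nabla_{e_j}e_j,Z\ra=-Z(\ln h_j).
\end{equation}
These equations show that the forms $\la e_j,\cdot\ra/h_j$ are closed. Their primitives define a submersion $H^n\to\mathbb R^m$. The coordinate fields of $\mathbb R^m$ lift to the fields $Z_j=h_je_j$, which are bounded and therefore complete. So $H^n$ is diffeomorphic to $L\times\mathbb R^m$ for every fibre $L$. In particular $L$ is contractible. Being complete and umbilical in $H^n$, it is a simply connected space form of curvature $K\le0$ and dimension $r\geq 2$.

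\medskip
{\it 3. The $h_j$ are constant on the leaves.}
Take a local field $X$ in $D$ commuting with $Z_j$. We have $\nabla_Xe_j=\kappa_jX$ and
$$\nabla_{Z_j}e_j=-{\rm grad}_Lh_j-\sum_{i\ne j}e_i(h_j)\,e_i .$$
The $D$-component of the curvature identity
$$\nabla_X\nabla_{Z_j}e_j-\nabla_{Z_j}\nabla_Xe_j=-h_jX$$
now shows that ${\rm Hess}_Lh_j=\mu\,g$ for some function $\mu$. Since $r\ge2$, the Ricci identity gives $d\mu=-K\,dh_j$. Thus $h_j'''=-Kh_j'$ along every geodesic of $L$. As $K\le0$ and $h_j$ is bounded, $h_j$ is constant on $L$. By (\ref{off}) and (\ref{diag}), the distribution $D^\perp$ is then totally geodesic.

\medskip
{\it 4. The contradiction.}
Put $\zeta=\xi-\sum h_jN_j$ and $\rho=|\zeta|$. Since $\la B(X,Y),\zeta\ra=\la X,Y\ra$, we have $0<\rho\le1$. Differentiating this identity along $e_j$ and using (\ref{umb}), we obtain
$$\la B(X,Y),\nabla_{e_j}\zeta-\kappa_j\zeta\ra=0 .$$
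On $U$ the vectors $B(X,Y)$ span the orthogonal complement of $N_1,\dots,N_m$, by Remark 1, and this complement contains $\zeta$. Hence $e_j(\rho)=\kappa_j\rho$.

Take a complete geodesic tangent to $D^\perp$, and extend its unit tangent locally to a geodesic field $T$ in $D^\perp$. The $D$-component of $\nabla_XT$ is $\kappa X$, where $\kappa=T(\rho)/\rho$. The $D$-component of $R(X,T)T=-X$ gives $\kappa'+\kappa^2=1$, that is, $\rho''=\rho$. This is impossible for a positive bounded function on the whole line.

The second assertion now follows from Theorem~\ref{main}. $\Box$

\medskip

{\bf Remark 4}. Theorem~\ref{global} is false in the class $C^\infty$ for $n\ge3$. The immersions of \cite{Gui} have $r\le2$ and bounded second fundamental form, so by \cite{DOV1} their normal bundle is not flat. Thus the rank condition which they satisfy cannot be met by any analytic immersion.

\section{The linear problem. B\"acklund transformations}

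Consider a solution of (\ref{one})--(\ref{two}) in the independent variables $x_a$, where the $h_a$ are now allowed to vanish. By (\ref{two}) and (\ref{ids}), the linear system
\begin{equation}\label{lax}
\begin{aligned}
dz_a&=\sum_b\varphi_{ab}z_b+\ep_a(Ph_a+\lambda v_a)\,dx_a,&\qquad dP&=\sum_ah_az_a\,dx_a,\\
dv_a&=\sum_b\psi_{ab}v_b+(\ep Qw_a+\lambda z_a)\,dx_a,& dQ&=\sum_aw_av_a\,dx_a
\end{aligned}
\end{equation}
is compatible for every value of the parameter $\lambda$. The three conditions
\begin{equation}\label{three}
\begin{gathered}
\sum_ah_av_a-\ep uQ=\lambda P,\qquad\sum_a\ep_aw_az_a-uP=\lambda Q,\\
\sum_a\ep_az_a^2-P^2=\sum_av_a^2-\ep Q^2
\end{gathered}
\end{equation}
hold everywhere if they hold at one point, since in each of them the two sides have the same differential. Let $\lambda\ne0$, and denote the common value in the last condition by $2\lambda\Omega$. Then $d\Omega=\sum z_av_a\,dx_a$.

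The following formulae are a reduction of the classical fundamental transformation \cite{Eis}. For submanifolds with flat normal bundle, the analogous Ribaucour transformation can be found in \cite{DT}.

\begin{theorem}
For a solution of (\ref{lax}), (\ref{three}), the functions
$$\tilde h_a=h_a-\frac{v_aP}{\Omega},\quad\tilde w_a=w_a-\frac{z_aQ}{\Omega},\quad
\tilde u=u-\frac{PQ}{\Omega},\quad\tilde\beta_{ab}=\beta_{ab}-\frac{z_av_b}{\Omega}\quad(a\ne b)$$
define a net wherever $\Omega$ and all $\tilde h_a$, $\tilde w_a$ are nonzero.
\end{theorem}

\centerline{Proof:}

Using $\partial_av_b=\beta_{ab}v_a$ and $\partial_bz_a=\beta_{ab}z_b$ for $a\ne b$, we find that $\tilde\beta$ satisfies (\ref{darboux}) and that
$$\partial_a\tilde h_b=\tilde\beta_{ab}\tilde h_a,\qquad\partial_b\tilde w_a=\tilde\beta_{ab}\tilde w_b,\qquad\partial_a\tilde u=\tilde h_a\tilde w_a .$$
Conditions (\ref{three}) show that (\ref{quad}) is preserved. Differentiating (\ref{quad}) and dividing by $\tilde w_a$ and $\tilde h_a$, we obtain the remaining components of (\ref{one}). By (\ref{darboux}) the forms $\tilde\Phi_{ab}$, $\tilde\Psi_{ab}$ are multiples of $dx_a\wedge dx_b$, so they vanish by (\ref{cons}). $\Box$

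\medskip

The new immersion is defined on the hypersurface $\tilde u=0$, which in general differs from $u=0$.

For an explicit example take $\ep=\lambda=1$ and the solution $\beta=0$, $u=\tan x_0$, $h_0=w_0=1/\cos x_0$, $h_i=w_i=0$ for $i\ge1$. Equations (\ref{lax}), (\ref{three}) are satisfied by
$$P=Q=\frac{e^{x_0}}{\cos x_0},\qquad z_0=v_0=(1+\tan x_0)\,e^{x_0},\qquad z_i=v_i=e^{x_i}.$$
In the strip $0<x_0<\pi/4$ the hypersurface $\tilde u=0$ is
$$\sum_{i=1}^ne^{2(x_i-x_0)}=2\cot x_0 ,$$
and on it
$$\tilde h_0=\tilde w_0=\cos x_0-\sin x_0,\qquad\tilde h_i=\tilde w_i=-e^{x_i-x_0}\sin x_0 .$$
All $\tilde w_a$ are nonzero, so Theorem~\ref{constr} gives an immersion with $r=n$.

\end{document}
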